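\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{A Simple Proof of the Lower Bound for\\ Non-adaptive Local Computation Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Azarmehr, Behnezhad, Ghafari, and Sudan (FOCS'25) showed that a non-adaptive Local Computation Algorithm (LCA) must make $\Delta^{\Omega(\log\Delta/\log\log\Delta)}$ queries to find a constant-approximate matching, a constant-approximate vertex cover, or a maximal independent set in graphs of maximum degree $\Delta$. Their proof couples long random walks on the cluster trees of Kuhn, Moscibroda, and Wattenhofer (JACM'16).

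\smallskip
We give a short, self-contained proof of their theorem. The new ingredient is a gadget that can be attached to the vertices of \emph{any} graph and that confines a non-adaptive LCA to a small ball around its prompt. After that, it suffices to have a graph with isomorphic balls, which we build by repeated degree padding. The proof uses no cluster trees, no random regular graphs, and no separate analysis of long walks.
\end{abstract}

\section{Introduction}

A Local Computation Algorithm (LCA) \cite{RTVX,ARVX} gives access to a solution of a graph problem one piece at a time. Prompted with a vertex or an edge, it reads a few entries of the adjacency lists and reports whether the prompt belongs to the solution. Its cost is the number of entries it reads.

\paragraph{Non-adaptive LCAs:} An LCA is \emph{non-adaptive} if it fixes its whole tree of queries before it sees any answer. The standard example is due to Parnas and Ron \cite{PR}: reading the ball of radius $r$ simulates an $r$-round distributed algorithm with $\Delta^{O(r)}$ queries. Together with \cite{BCS}, this gives a constant-approximate vertex cover with $\Delta^{O(\log\Delta/\log\log\Delta)}$ non-adaptive queries. Adaptive LCAs need only $\mathrm{poly}(\Delta)$ queries \cite{YYI}.

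\subsection{Why the Lower Bound Matters}

Azarmehr, Behnezhad, Ghafari, and Sudan \cite{ABGS} formalized the non-adaptive model and proved that this gap is unavoidable. Their theorem shows that reading a ball is optimal for vertex cover, up to the constant in the exponent. It also closes a route to faster massively parallel matching algorithms. Shah \cite{Shah} has since used the same query model to study a different problem, that of estimating the matching size.

\subsection{Our Main Contribution}

We give a simpler proof of the main theorem of \cite{ABGS}.

\begin{tcolorbox}[colback=black!6,boxrule=0pt,arc=2pt]
\begin{theorem}\label{thm:main}
Let $\rho=\log\Delta/\log\log\Delta$. A randomized non-adaptive LCA that succeeds with constant probability needs $\Delta^{\Omega(\rho)}$ queries for each of these tasks: $O(1)$-approximate maximum matching, $O(1)$-approximate minimum vertex cover, and maximal independent set.

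More precisely, there is a constant $c>0$ such that the following holds for all large $\Delta$, even if the approximation ratio is relaxed to $c\rho$. Every non-adaptive LCA with at most $\Delta^{c\rho}$ queries succeeds with probability $O(1/\rho)$ on some graph with maximum degree $\Delta$ and $\Delta^{O(\rho)}$ vertices.
\end{theorem}
\end{tcolorbox}

The size of the graph matches \cite{ABGS}: the degree can be as large as $2^{\Omega(\sqrt{\log n\log\log n})}$. We do not need to assume that the output is feasible when the algorithm fails.

We use the definition of \cite{ABGS}, in which a query past the end of a list returns $\bot$, and our gadget relies on this rule. Remark~3.2 of \cite{ABGS} mentions a variant of the model in which every query returns a random neighbor. We make no claim about that variant.

\subsection{Perspective: Isomorphic Balls Are Enough}

Kuhn, Moscibroda, and Wattenhofer (KMW) \cite{KMW} proved the corresponding distributed lower bound. They constructed cluster trees in which vertices with different roles have isomorphic balls of radius $\Theta(\rho)$; Coupette and Lenzen \cite{CL} later simplified the analysis. An LCA can leave such a ball along a long, thin path. The proof in \cite{ABGS} therefore looks inside the cluster trees. It characterizes the label sequences that reveal where a walk began, excludes cycles by a switching argument for random biregular graphs, and builds a coupling with a correction for backtracking. It then adapts the coupling to line graphs.

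\paragraph{Our technique and its sources:} We instead prevent the LCA from leaving the ball. The gadget that does this (Definition~\ref{def:trap}) and its analysis (Claim~\ref{clm:walk}) are, to our knowledge, new. They do not depend on the underlying graph, so one argument serves all three problems.

The other ingredients adapt known ideas, and we prove what we need of them. Hiding edges among edges to a few high-degree vertices appears in \cite{PR,ABGS}. Our isomorphic balls come from a variant of the \emph{degree padding} of Kapralov, Mitrovi\'c, Norouzi-Fard, and Tardos \cite[Section~8.3]{KMNT}, which is itself close in spirit to KMW. We remove short cycles with the lift used in \cite{KMW,CL}, which goes back to \cite{AG}. Random identifiers and line graphs play the same role as in \cite{KMW,ABGS}, and cliques were used to limit independent sets in \cite{BGKO}.

\section{Technical Overview}

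Consider a forest of large stars and lone edges. A matching contains only a tiny fraction of the star edges, but a good matching contains many lone edges. So an algorithm that treats all edges alike fails. We force an LCA to do so in two steps, adding only a few vertices that can affect the optimum.

\paragraph{Step 1: Hiding the forest up to radius $r$.} Take many copies of a graph. For each vertex, add common neighbors to all of its copies until they reach a fixed degree. Every old vertex now needs one more round to learn what it could learn before. After $r$ repetitions, all vertices of the forest look the same up to radius $r$.

\paragraph{Step 2 (the new step): Keeping the LCA within radius $r$.} We hide the true neighbors of each vertex at random positions in a long list of \emph{hubs}. A walk that misses them lands on a hub. From there, small list indices only bounce it between hubs and \emph{decoys}. Getting back requires a large index, which returns $\bot$ unless the walk is at a hub. The walk must therefore know the parity of the time at which it fell, and each true edge that it crosses flips this parity. So it must either predict when it crosses a true edge or cross two in a row. Both are unlikely, and it reaches distance $r$ with probability $\Delta^{-\Omega(r)}$.

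\paragraph{Paper Organization.} Section~\ref{sec:prelim} fixes the model and Section~\ref{sec:construction} builds the instance. Section~\ref{sec:mm} proves the indistinguishability claim and the bound for matching. Sections~\ref{sec:vc} and~\ref{sec:mis} apply the same claim to vertex cover and maximal independent set.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple, vertices have distinct identifiers, and adjacency lists are ordered. A position in a list is called a \emph{port}. We write $N(v)$ for the set of neighbors of $v$, and $L(G)$ for the line graph of $G$.

\begin{definition}[Non-adaptive LCA \cite{ABGS}]
A \emph{prompt} is a vertex or, for matching, an ordered edge. Its vertices count as discovered. From the prompt, $n$, $\Delta$, and a random seed shared by all prompts, the LCA chooses $Q$ instructions of the form ``discover the vertex at port $b$ of the $a$-th discovered vertex.'' If the list is too short, the result is $\bot$, and every instruction applied to $\bot$ also yields $\bot$. After all instructions are executed, the LCA accepts or rejects the prompt. It \emph{succeeds} if the accepted prompts form a solution of the required quality.
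\end{definition}

We let the LCA read the entire list of every discovered vertex before it answers. In particular, it learns the degrees and the induced subgraph. Note that each discovered vertex is the end of a walk that starts in the prompt and follows a port sequence fixed by the instructions.

\begin{definition}[Alike prompts]
Fix a radius $r$. The \emph{ball} of a prompt is the subgraph induced by the vertices within distance $r$ of it. Two prompts are \emph{alike} if some isomorphism between their balls maps one prompt to the other. Identifiers and ports are ignored here.
\end{definition}

We use two classical results.

\begin{fact}[Erd\H{o}s and Sachs \cite{ES}; K\H{o}nig]\label{fact}
For all $k,g\ge3$, there is a $k$-regular graph of girth at least $g$ with at most $k^g$ vertices. Every $k$-regular bipartite graph has a proper edge coloring with $k$ colors.
\end{fact}

\section{The Construction}\label{sec:construction}

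Throughout, $r\ge6$ is an even integer, chosen in Section~\ref{sec:final}.

\subsection{Degree Padding}

In any graph, let $u\sim_0v$ for all vertices $u,v$. Let $u\sim_{t+1}v$ if some bijection from $N(u)$ to $N(v)$ maps every vertex to a $\sim_t$-equivalent one. By induction, these are equivalence relations, and $u\sim_{t+1}v$ implies $u\sim_tv$.

\begin{definition}[Padded graphs]
Let $d_i=r^{4i+2}$. The forest $H_0$ consists of one \emph{star} with $r^2$ leaves and $r$ \emph{lone edges}, all disjoint. To build $H_{i+1}$, take $d_{i+1}$ disjoint copies of $H_i$. Then, for each $v\in V(H_i)$, add $d_i-\deg(v)$ new vertices, each adjacent to exactly the $d_{i+1}$ copies of $v$. The new vertices, and all later copies of them, are called \emph{pads}.
\end{definition}

By induction, $H_i$ has maximum degree at most $d_i$, so the definition makes sense. Deleting the pads leaves disjoint copies of $H_0$. Each step multiplies the number of vertices per copy of $H_0$ by at most $1+d_i/d_{i+1}=1+r^{-4}$. Since $H_0$ has $(r+1)^2$ vertices, the number of pads per star in $H_r$ is at most
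\begin{equation}\label{eq:pads}
(r+1)^2\big((1+r^{-4})^r-1\big)\le 2(r+1)^2/r^3\le 1 .
\end{equation}

\begin{claim}\label{clm:pad}
If $u\sim_tv$ in $H_i$, then $u'\sim_{t+1}v'$ in $H_{i+1}$ for every copy $u'$ of $u$ and every copy $v'$ of $v$. Hence any two non-pad vertices of $H_r$ are $\sim_r$-equivalent.
\end{claim}

\begin{proof}
We use induction on $t$. The case $t=0$ holds because all copies have degree $d_i$.

Let $t\ge1$. The neighbors of $u$ and $v$ in $H_i$ can be matched in $\sim_{t-1}$-equivalent pairs. By induction, this matches the old neighbors of $u'$ and $v'$ in $\sim_t$-equivalent pairs. Since $\deg(u)=\deg(v)$, the vertices $u'$ and $v'$ also have equally many new neighbors. Let $p$ be a new neighbor of $u'$ and $q$ a new neighbor of $v'$. Then $N(p)$ consists of the copies of $u$, and $N(q)$ consists of the copies of $v$. These are all $\sim_t$-equivalent by induction, because $u\sim_{t-1}v$. Thus $p\sim_{t+1}q$, so $p\sim_tq$, and the new neighbors can be matched arbitrarily.
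\end{proof}

\subsection{Removing Short Cycles}

Let $k=2d_r$, and greedily give $H_r$ a proper edge coloring with $k$ colors. Take the graph from Fact~\ref{fact} with $g=2r+3$, let $Z$ be its bipartite double cover, and properly color the edges of $Z$ with the same $k$ colors. The girth of $Z$ is at least $2r+3$, and every vertex of $Z$ sees every color once.

\begin{definition}[The core]
The graph $C$ has vertex set $V(H_r)\times V(Z)$. Two vertices $(v,z)$ and $(v',z')$ are adjacent if $vv'$ and $zz'$ are edges of the same color. We call $(v,z)$ a pad if $v$ is a pad.
\end{definition}

The projection to $H_r$ is bijective on each neighborhood. So $C$ has maximum degree at most $d_r$, and its non-pad vertices are $\sim_r$-equivalent by Claim~\ref{clm:pad}. They induce a forest $F$ of $m$ stars and $rm$ lone edges, for some $m$. By \eqref{eq:pads}, there are at most $m$ pads.

The projection to $Z$ is injective on each neighborhood, so it maps a cycle to a closed non-backtracking walk. Hence $C$ has girth at least $2r+3$. Finally, $|V(C)|=r^{O(r^2)}$.

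\begin{claim}\label{clm:alike}
Any two ordered edges of $F$ are alike in $C$, and so are any two vertices of $F$. Any two edges of $F$ are alike as vertices of $L(C)$.
\end{claim}

\begin{proof}
Let $(x,y)$ and $(x',y')$ be ordered edges of $F$. Their balls are trees, by the girth bound. Give the two ends of each edge depth $0$, and regard each end as the parent of the other. Map $x\mapsto x'$ and $y\mapsto y'$. We extend the map outward, keeping this invariant: if $w\mapsto w'$ at depth $i$, then $w\sim_{r-i}w'$, and their parents are also $\sim_{r-i}$-equivalent. For $i<r$, the sets $N(w)$ and $N(w')$ have equally many members in each class of $\sim_{r-i-1}$, and the two parents lie in the same class. So the children can be matched class by class, which preserves the invariant.

Restricting this isomorphism to the ball of $x$ shows that $x$ and $x'$ are alike, and every vertex of $F$ lies on an edge of $F$. Finally, the ball of $xy$ in $L(C)$ is the line graph of the ball of $(x,y)$ in $C$.
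\end{proof}

\subsection{Attaching Traps}

Let $d=2d_r$ and $D=2d^2$. Let $K$ be any graph of maximum degree at most $d$.

\begin{definition}[The graph $T(K)$]\label{def:trap}
Take $D^3$ disjoint copies of $K$, and call the copies $(v,1),\dots,(v,D^3)$ of a vertex $v$ its \emph{clones}. For each $v\in V(K)$, do the following.
\begin{enumerate}
\item Split the clones of $v$, in order, into $D$ \emph{cells} of $D^2$ clones each.
\item Add $D$ \emph{hubs} and $2D$ \emph{decoys} to each cell. Join each hub to all clones and decoys of its cell.
\item Join all $D^2$ hubs of $v$ into a clique. (This is needed only in Section~\ref{sec:mis}.)
\end{enumerate}
We say that $v$ \emph{owns} these clones, hubs, and decoys, and we number them in the same way for every $v$. A decoy lists its hubs in order. A hub lists its decoys, then its clones, then the other hubs, each in order.

The lists of clones are random. Independently for each $v$, choose a uniformly random injection
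\[
\pi_v:N_K(v)\to\{1,\dots,D+\deg_K(v)\}.
\]
The clone $(v,j)$ has its neighbor $(w,j)$ at port $\pi_v(w)$, and its $D$ hubs fill the remaining ports in order.
\end{definition}

The maximum degree of $T(K)$ is at most $3D^2$. The \emph{state} of a walk records only the kind and the owner of its current vertex. The state changes as follows, and in every case not listed, the walk \emph{dies} (it becomes $\bot$).
\begin{center}
\begin{tabular}{lll}
state & port $b$ & next state\\\hline
clone of $v$ & $b=\pi_v(w)$ & clone of $w$ (a \emph{crossing})\\
clone of $v$ & any other $b\le D+\deg_K(v)$ & hub of $v$\\
hub of $v$ & $b\le 2D$ & decoy of $v$\\
hub of $v$ & $2D<b\le 2D+D^2$ & clone of $v$\\
hub of $v$ & $2D+D^2<b<2D+2D^2$ & hub of $v$\\
decoy of $v$ & $b\le D$ & hub of $v$
\end{tabular}
\end{center}

\begin{observation}\label{obs:phase}
Suppose one walk is at a hub, another is at a decoy, and they follow the same ports from now on. Then at most one of them ever visits a clone again.
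\end{observation}

\begin{proof}
A port $b\le2D$ either kills the walk at the decoy or again leaves one walk at a hub and the other at a decoy. A port $b>2D$ kills the walk at the decoy.
\end{proof}

\subsection{Final Construction}\label{sec:final}

Given a large $\Delta$, let $r$ be the largest even integer with $3D^2=192\,r^{16r+8}\le\Delta$. Then $\log\Delta=\Theta(r\log r)$, so $r=\Theta(\rho)$ and $d=\Delta^{\Theta(1)}$. Our query bound is
\[
\kappa=d^{r/2}/r=\Delta^{\Omega(\rho)}.
\]

\begin{definition}[Input distribution]
The input $G(K)$ is the disjoint union of $r^3$ independent samples of $T(K)$. Each sample has its own block of identifiers, assigned uniformly at random and independently of everything else. We add one separate $K_{1,\Delta}$ so that the maximum degree is exactly $\Delta$.
\end{definition}

We use $K=C$ for matching and vertex cover, and $K=L(C)$ for maximal independent set. Both have maximum degree at most $d$. In both cases $G(K)$ has $r^{O(r^2)}=\Delta^{O(\rho)}$ vertices.

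Let $s=r^3D^3m$. The $r^3D^3$ copies of $C$ in $G(C)$ contain $s$ stars, $rs$ lone edges, and at most $s$ pads. The number of hubs is $r^3D^2|V(C)|\le s\,((r+1)^2+1)/D\le s/2$. Taking the pads, the hubs, and the center of $K_{1,\Delta}$ gives the following.

\begin{observation}\label{obs:cover}
In $G(C)$, a set of at most $2s$ vertices covers all edges other than those of the $s$ stars and the $rs$ lone edges.
\end{observation}

\section{Maximum Matching Lower Bound}\label{sec:mm}

From now on, fix a \emph{deterministic} non-adaptive LCA with at most $\kappa$ queries. Each prompt of $K$ has $r^3D^3$ copies in $G(K)$. For a nonempty set $A$ of prompts of $K$, let $Y_A$ be the fraction of all their copies that the LCA accepts. All three lower bounds follow from one claim.

\begin{claim}\label{clm:main}
If all prompts in $A\cup B$ are alike in $K$, then $|Y_A-Y_B|\le2/r$ with probability at least $1-1/r$.
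\end{claim}

We first use the claim and then prove it.

\begin{lemma}\label{lem:mm}
On $G(C)$, the LCA outputs a matching with approximation ratio below $r/6$ with probability at most $1/r$.
\end{lemma}

\begin{proof}
Let $A$ be the star edges of $F$ and $B$ its lone edges, each with a fixed orientation. By Claims~\ref{clm:alike} and~\ref{clm:main}, we may assume $|Y_A-Y_B|\le2/r$. If the output is a matching, it has at most one edge in each star. So $Y_A\le1/r^2$ and $Y_B\le3/r$. The output then has at most $s$ star edges, at most $3s$ lone edges, and at most $2s$ other edges by Observation~\ref{obs:cover}. This is at most $6s$ in total, while the lone edges form a matching of size $rs$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a randomized LCA with at most $\kappa$ queries, and with ratio below $r/8$ in the two approximation problems. For every fixed seed, Lemma~\ref{lem:mm}, \ref{lem:vc}, or~\ref{lem:mis} bounds its success probability on the random input by $1/r$. By averaging, the same bound holds over the seed for some fixed input. It remains to recall that $r=\Theta(\rho)$ and $\kappa=\Delta^{\Omega(\rho)}$.
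\end{proof}

We turn to Claim~\ref{clm:main}, starting with a single walk. Fix a prompt $p$ of $K$. The \emph{level} of a vertex of $K$ is its distance from $p$, and a vertex of $T(K)$ has the level of its owner.

\begin{claim}\label{clm:walk}
Fix a clone of level $0$ and a finite port sequence $b_1,b_2,\dots$. The walk $W$ that starts at this clone and follows these ports reaches level $r$ with probability at most $d^{-r/2}$.
\end{claim}

\begin{proof}
Only crossings change the level, and each changes it by at most one. Fix $\ell\ge0$, and reveal $\pi_v(w)$ for all adjacent $v,w$ that both have level at most $\ell$. This determines whether $W$ reaches level $\ell$. We show that, whatever is revealed, $W$ reaches level $\ell+2$ with conditional probability at most $2d/D=1/d$. Applying this for $\ell=0,2,\dots,r-2$ proves the claim.

Define a \emph{shadow walk} $W'$ on states. It has the same start, ports, and rules as $W$, with one exception: a port that would cross to level $\ell+1$ leads instead to a hub of the current owner. The revealed values determine $W'$. In particular, they determine the last time $t^*$ at which $W'$ is at a clone.

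Suppose $W$ reaches level $\ell+2$. Let step $t$ be its first arrival at level $\ell+1$, say at a clone of $w$. The two walks agree up to time $t-1$, and at time $t$ the shadow is at a hub. Step $t+1$ of $W$ is either a crossing or a move to a hub. In the second case $b_{t+1}\le D+d\le2D$, so at time $t+1$ the walk $W$ is at a hub and $W'$ is at a decoy. Since $W$ later visits a clone, Observation~\ref{obs:phase} shows that $W'$ never does, and so $t^*=t-1$. Thus one of the following events occurs.
\begin{enumerate}
\item[(a)] Right after its first arrival at level $\ell+1$, the walk $W$ makes another crossing.
\item[(b)] Port $b_{t^*+1}$ is one of the unrevealed values of $\pi_v$, where $v$ is the owner of $W'$ at time $t^*$.
\end{enumerate}
For (a), also reveal $\pi_u$ in full for every $u$ of level $\ell$. This determines $t$ and $w$, if they exist, while $\pi_w$ is still uniform. So $b_{t+1}$ is a value of $\pi_w$ with probability at most $d/D$.

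For (b), the vertex $v$ and the port $b_{t^*+1}$, if it exists, are already determined. The $f\le d$ unrevealed values of $\pi_v$ form a uniformly random subset of the $D+f$ remaining ports. So (b) also has probability at most $d/D$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:main}]
Consider one sample of $T(K)$, and prompt the LCA with the $j$-th copy of a prompt $p\in A\cup B$. Say that it \emph{escapes} if it discovers a vertex of level $r$. Once the identifiers are fixed, the instructions are fixed, and the maps $\pi_v$ are still independent and uniform. By Claim~\ref{clm:walk} and a union bound over the queries, the LCA escapes with probability at most $\kappa d^{-r/2}=1/r$.

The event that the LCA accepts without escaping depends only on the lists of the vertices of level below $r$ and the identifiers of the vertices of level at most $r$. Let $q\in A\cup B$ be another prompt. An isomorphism from the ball of $p$ to the ball of $q$ extends to the vertices that they own, and it preserves the joint distribution of these lists and identifiers. So the event has the same probability $\alpha_j$ for every prompt in $A\cup B$. Hence the $j$-th copy of each such prompt is accepted with probability in $[\alpha_j,\alpha_j+1/r]$.

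The answers within a sample depend only on that sample. Therefore $Y_A-Y_B$ is the average of $r^3$ independent random variables in $[-1,1]$, each with mean in $[-1/r,1/r]$. By Chebyshev's inequality, it deviates from its mean by more than $1/r$ with probability at most $r^2/r^3=1/r$.
\end{proof}

\section{Vertex Cover Lower Bound}\label{sec:vc}

\begin{lemma}\label{lem:vc}
On $G(C)$, the LCA outputs a vertex cover with approximation ratio below $r/8$ with probability at most $1/r$.
\end{lemma}

\begin{proof}
Let $A$ be the centers of the stars of $F$, and let $B$ be their leaves. By Claims~\ref{clm:alike} and~\ref{clm:main}, we may assume $|Y_A-Y_B|\le2/r$. A vertex cover contains the center or all leaves of each star, so $Y_A+Y_B\ge1$. Hence $Y_B\ge1/2-1/r\ge1/4$, and the output has at least $r^2s/4$ vertices. On the other hand, the centers, one end of each lone edge, and the set of Observation~\ref{obs:cover} form a cover of size at most $s+rs+2s\le2rs$.
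\end{proof}

\section{Maximal Independent Set}\label{sec:mis}

\begin{lemma}\label{lem:mis}
On $G(L(C))$, the LCA outputs a maximal independent set with probability at most $1/r$.
\end{lemma}

\begin{proof}
The clones are now the edges of $r^3D^3$ copies of $C$. These copies again contain $s$ stars, $rs$ lone edges, and at most $s$ pads. Let $A$ be the star edges of $F$ and $B$ its lone edges, viewed as vertices of $L(C)$. By Claims~\ref{clm:alike} and~\ref{clm:main}, we may assume $|Y_A-Y_B|\le2/r$.

Suppose the output $I$ is an independent set. Its clones form a matching, so $Y_A\le1/r^2$ and $Y_B\le3/r$. We count the lone edges that are in $I$ or have a neighbor in $I$.
\begin{itemize}
\item At most $3s$ of them are in $I$.
\item At most $s$ are adjacent to a clone in $I$. Such a clone is an edge from a lone edge to a pad, so it meets only one lone edge, and each pad lies on at most one edge of $I$.
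\item At most $rs/D\le s$ are adjacent to a hub in $I$. In each sample, the hubs of an owner form a clique, so only one of its $D$ cells can contain a hub in $I$.
\end{itemize}
The total is at most $5s<rs$. Some lone edge can therefore be added to $I$, and $I$ is not maximal.
\end{proof}

\end{document}
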